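\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{examp}{Example}[section]
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\lr#1{\langle{#1}\rangle}
\def\dif{\partial}
\def\al{\alpha}
\def\be{\beta}
\def\ep{\varepsilon}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\arsinh{\operatorname{arsinh}}
\def\pf{\noindent Proof: }

\title{On the Gevrey strong hyperbolicity via the FBI transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a hyperbolic operator of order $m$ whose characteristics of order $m$ form a manifold. Nishitani proved that the Gevrey strong hyperbolicity index of $p$ is $m/(m-2)$ if the localizations are strictly hyperbolic across this manifold and the propagation cones are transversal to it. We give a short self-contained proof. The exponential weight acts by multiplication on a Gaussian transform of the solution, so that no calculus of pseudodifferential operators is needed.
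\end{abstract}

\section{Introduction}

Near the origin of $\R^{n+1}$, with $x=(x_0,x')$ and $D=-i\dif_x=(D_0,D')$, consider
\[
P=p(x,D)+Q(x,D),\qquad p(x,\xi)=\xi_0^m+\sum_{|\al|=m,\ \al_0<m}c_\al(x)\xi^\al ,
\]
where $m\ge2$ and $Q$ is a differential operator of order less than $m$. We suppose that all roots $\xi_0$ of $p$ are real when $\xi'\in\R^n$. The Gevrey class $\gamma^{(s)}$ consists of the functions with $|D^\al f|\le C^{|\al|+1}|\al|!^s$ on compact sets, and $\gamma^{(s)}_0=\gamma^{(s)}\cap C_0^\infty$. All coefficients are taken in $\gamma^{(s_0)}$, where
\begin{equation}\label{s0}
1<s_0<(m-1)/(m-2).
\end{equation}
For $m=2$, fractions with denominator $m-2$ are read as $\infty$.

\begin{definition}
The Cauchy problem for $P$ is $\gamma^{(s)}$ well-posed at the origin if, given $u_0,\dots,u_{m-1}\in\gamma^{(s)}(\R^n)$, the origin has a neighborhood in which
\[
Pu=0,\qquad D_0^ju(0,x')=u_j(x')\quad(0\le j<m)
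\]
has exactly one $C^\infty$ solution. The Gevrey strong hyperbolicity index $G(p)$ is the supremum of the $s$ for which this holds for every $Q$.
\end{definition}

Bronshtein \cite{Br} showed that $G(p)\ge m/(m-1)$. Ivrii \cite{Iv} showed that $G(p)\le m/(m-2)$ if $p$ has analytic coefficients and a characteristic of order $m$ over the origin. Nishitani \cite{Ni} found geometric conditions under which the upper value is reached, and we now recall them.

Let $\Sigma$ be the set of $(x,\xi)$, $\xi\ne0$, at which $p$ vanishes to order $m$. We assume that $\Sigma$ is a smooth submanifold having a point over $x=0$. For $\rho\in\Sigma$ the localization $p_\rho(Y)=\lim_{\ep\to0}\ep^{-m}p(\rho+\ep Y)$ is invariant under translations by $T_\rho\Sigma$. It is hyperbolic with respect to the unit vector $\Theta$ of the $\xi_0$ axis. Let $\Gamma_\rho$ be the component of $\Theta$ in $\{p_\rho\neq0\}$, let $\sigma=d\xi\wedge dx$, and let
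\[
C_\rho=\{V\mid \sigma(V,Y)\le0\ \text{ for all }Y\in\Gamma_\rho\}
\]
be the propagation cone. The conditions are that, for $\rho\in\Sigma$,
\begin{gather}
p_\rho\ \text{ is strictly hyperbolic on }\ \R^{2(n+1)}/T_\rho\Sigma,\label{H1}\\
C_\rho\cap T_\rho\Sigma=\{0\}.\label{H2}
\end{gather}

\begin{theorem}[{\cite[Theorem 1.3]{Ni}}]\label{main}
Under \eqref{H1} and \eqref{H2}, the Cauchy problem for $p+Q$ is $\gamma^{(s)}$ well-posed at the origin whenever $1<s<m/(m-2)$, whatever $Q$ is. Moreover $G(p)=m/(m-2)$.
\end{theorem}

\begin{rem}
The existence of a point of $\Sigma$ over the origin is implicit in \cite{Ni}. It is needed, since a strictly hyperbolic $p$ has $\Sigma=\emptyset$ and $G(p)=\infty$. We assume nothing about characteristics outside $\Sigma$. In \cite{Ni} the Gevrey order of the coefficients is close to $1$, and the proof uses $s_0<1+1/(2m-2)$. Condition \eqref{s0} is less restrictive.
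\end{rem}

The proof in \cite{Ni}, which is the only one we know, conjugates $P$ by a pseudodifferential operator of infinite order. Its phase lies on the borderline of a Gevrey calculus of type $(\rho,\delta)$, and a composition formula has to be developed for this case. The proof then uses Beals' inversion theorem, estimates for hyperbolic symbols from \cite{Br} and a factorization from \cite{KW}. For the passage to well-posedness it refers to \cite{KNW}. For $m=2$, where $p$ is effectively hyperbolic, a simplified $C^\infty$ theory based on the Weyl calculus is given in \cite{Ni2}.

We use none of these results. We multiply the FBI transform of $u$ by the weight, of which only two derivatives are needed. The composition formula is replaced by Taylor's formula and Cauchy's inequalities, and the energy is the integral of a pointwise quadratic form. Existence and uniqueness are proved in full in Section \ref{sec:energy}. Section \ref{sec:upper}, which is not needed for well-posedness, takes the place of Ivrii's theorem and does not require analytic coefficients.

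Several ingredients are borrowed. The main term of our weight is Nishitani's weight \cite{Ni} at a fixed frequency, and Lemma \ref{time} comes from \cite[Lemma 1.1.3]{KN}. Replacing an operator by a multiplication in a weighted space of entire functions is the method of C\'ordoba and Fefferman \cite{CF} and Sj\"ostrand \cite{Sj}; see also \cite{HS,Ma}. Gevrey symbols are decomposed into translations of such spaces in \cite[Section 3]{HLSZ}, as they are in Lemma \ref{taylor}. Symmetrizers for symbols evaluated at complex points appear in \cite{CNR}. Section \ref{sec:upper} is a version of Mizohata's energy method \cite{Mi}.

\section{Motivation, the size of admissible errors}

This section is informal and is not used in the proofs. Consider frequencies of size $1/h$, and rescale $\xi$ by $h$. Then $Q$ perturbs $p$ by $O(h)$. At distance $d$ from $\Sigma$, condition \eqref{H1} separates the roots of $p$ by about $d$. So $Q$ moves them by $O(h/r^{m-1})$, where $r$ is about $d+h^{1/m}$. A weight $e^{-\psi/h}$ which pushes the roots a distance $\tau$ into the upper half plane therefore dominates $Q$ if
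\[
\tau r^{m-1}\gg h .
\]
Condition \eqref{H2} provides a time function $\phi$ vanishing on $\Sigma$. With $\mu$ slightly larger than $h^{1/m}$, the function $\psi=\mu^2\arsinh(\phi/\mu)$ gives $\tau\gtrsim\mu^2/r$, which is enough. The cost is $e^{|\psi|/h}$, roughly $\exp h^{-(m-2)/m}$, and this explains the index.

Two remarks shorten the proof. First, a weight that dominates every $Q$ also dominates every other error of size $O(h)$. Second, $\psi$ has bounded second derivatives, and this is the condition under which the weighted FBI transform turns operators into multiplications with errors $O(h)$.

\begin{examp}
Let $p=\prod_{j=1}^{m/2}\big(\xi_0^2-j(x_0\xi_2-\xi_1)^2\big)$ on $\R^3$, with $m$ even. Then $\Sigma=\{\xi_0=0,\ \xi_1=x_0\xi_2\}$ and one can take $\phi=x_0-\xi_1/\xi_2$. Thus the weight may depend on $\xi$ even in simple cases.
\end{examp}

\section{Preliminaries}

We use the following classical facts (\cite{Ga}, \cite[Section 8.7]{Ho}). Let $q$ be a homogeneous polynomial, hyperbolic with respect to $\Theta$, and let $\Gamma$ be the component of $\Theta$ in $\{q\ne0\}$. Then $\Gamma$ is a convex cone, and $Y\in\Gamma$ exactly when all zeros of $\zeta\mapsto q(Y+\zeta\Theta)$ are negative. The polynomial $q$ is hyperbolic with respect to each $Y\in\Gamma$, so that $q(Z-iY)\neq0$ for real $Z$. The order of vanishing of $q(Z+\zeta Y)$ at $\zeta=0$ does not depend on $Y\in\Gamma$.

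If $\rho=(x,\bar\xi)\in\Sigma$, the polynomial $\ep\mapsto p(x,\bar\xi+\ep\xi)$ vanishes to order $m$ at $0$, so it equals $\ep^mp(x,\xi)$. Hence
\begin{equation}\label{fibre}
p(x,\xi)=p_\rho(0,\xi).
\end{equation}
Our hypotheses are unchanged if we pass to $P^*$ or reverse $x_0$. They also survive a $\gamma^{(s_0)}$ change of coordinates $y(x)$ with $y(0)=0$ and $dy_0=dx_0$ at $0$, followed by division by the coefficient of $D_{y_0}^m$. Indeed, for small $x$ the covector $dy_0$ lies in the hyperbolicity cone of $p(x,\cdot)$, and so $(0,dy_0)\in\Gamma_\rho$ by \eqref{fibre}. The facts above then show that $\Gamma_\rho$ and strict hyperbolicity are unaffected.

Straighten the vector field with symbol $\dif_{\xi_0}^{m-1}p/m!$ by its flow, which is of class $\gamma^{(s_0)}$ (see \cite{Ko}). This keeps $x_0$, fixes the points of $\{x_0=0\}$, and removes the term in $\xi_0^{m-1}$. With $t=x_0$ and $X=(t,x',\xi')\in\R^{2n+1}$ we then write $p$ as
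\begin{equation}\label{normal}
p(\zeta;X)=\zeta^m+\sum_{j=2}^ma_j(X)\zeta^{m-j},\qquad \zeta=\xi_0 .
\end{equation}
Now $\Sigma\subset\{\xi_0=0\}$, so we regard $\Sigma$ as a subset of $\R^{2n+1}$. Each $a_j$ vanishes to order $j$ on $\Sigma$. We write $p_\rho(\zeta;W)=\zeta^m+\sum a_{j,\rho}(W)\zeta^{m-j}$ in the same way. Condition \eqref{H1} says that $p_\rho(\cdot\,;W)$ has distinct real roots for $W\notin T_\rho\Sigma$.

Let $\Lambda_\rho(W)$ be the largest root, so that $\Gamma_\rho=\{(\zeta,W)\mid\zeta>\Lambda_\rho(W)\}$. It is continuous in $(\rho,W)$, and convex and positively homogeneous in $W$. Hence it is Lipschitz in $W$, locally uniformly in $\rho$. Since $p_\rho(Z-iY)\ne0$ for $Y\in\Gamma_\rho$, we have for $W\in\C^{2n+1}$
\begin{equation}\label{tube}
p_\rho(\zeta;W)=0\quad\Longrightarrow\quad \im\zeta\ge-\Lambda_\rho(-\im W).
\end{equation}

\begin{lemma}\label{simple}
If $X=(0,0,\xi')\notin\Sigma$ and $\xi'\ne0$, the roots of $p(\cdot\,;X)$ are simple.
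\end{lemma}
\pf Take $\rho\in\Sigma$ over the origin. If there is a multiple root, \eqref{fibre} and \eqref{H1} show that $X\in T_\rho\Sigma$, so $p(\zeta;X)=\zeta^m$. The smooth function $-2a_2$ is the sum of the squares of the roots. It is nonnegative and vanishes at $X$, so at nearby points $X'$ the roots are $O(|X'-X|)$. Then $a_j(X')=O(|X'-X|^j)$, that is, $X\in\Sigma$.\qed

\medskip
For a number $R>1$, to be fixed in Section \ref{sec:weight}, put
\[
K_L=\{X\mid |t|\le L,\ |x'|\le L,\ (2R)^{-1}\le|\xi'|\le2R\},\qquad d=d(X)={\rm dist}(X,\Sigma).
\]
Fix $L_0$ so small that our hypotheses hold near $K_{L_0}$, and let $\Sigma_0$ be a compact neighborhood of $\Sigma\cap K_{L_0}$ in $\Sigma$. If $X\in K_{L_0}$ and $d$ is small, then $X$ has a nearest point in $\Sigma$, and this point lies in $\Sigma_0$. For $v=(v_t,v_x,v_\xi)\in\R^{2n+1}$ put
\[
\ell_\rho(v)=v_t-\Lambda_\rho(0,-v_\xi,v_x).
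\]
This function is concave in $v$. For a function $f(X)$ with Hamilton field $H_f$, the inequality $\ell_\rho(\nabla f)>0$ means that $-H_f\in\Gamma_\rho$.

\begin{lemma}\label{time}
There are a real $\phi\in C_0^\infty(\R^{2n+1})$ vanishing on $\Sigma$ and $c_1\in(0,1/2]$ such that $\ell_\rho(\nabla\phi(\rho))\ge2c_1$ for $\rho\in\Sigma_0$.
\end{lemma}
\pf Let $F=T_\rho\Sigma+\R\Theta\subset\R^{2(n+1)}$, with $\sigma$-orthogonal $F^\sigma$. Suppose that $F^\sigma\cap\Gamma_\rho=\emptyset$. By separation there is $V$ such that $\sigma(V,\cdot)$ vanishes on $F^\sigma$ and is negative on $\Gamma_\rho$. Thus $0\ne V\in C_\rho$ and $V=V_0+c\Theta$ with $V_0\in T_\rho\Sigma$. Since $\Gamma_\rho+\R V_0=\Gamma_\rho$, we have $\sigma(V,V_0)=0$. Then $0=\sigma(V,V)=c\,\sigma(V,\Theta)$ forces $c=0$, which contradicts \eqref{H2}.

So $\Gamma_\rho$ meets $F^\sigma$. Every vector of $F^\sigma$ has the form $-H_f(\rho)$ with $f=f(X)$ vanishing on $\Sigma$. This gives a local solution, and the strict inequality persists near $\rho$. Glue the local solutions by a partition of unity. As they vanish on $\Sigma$, the gradient of the result on $\Sigma_0$ is a convex combination of their gradients, and $\ell_\rho$ is concave.\qed

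\medskip
For a smooth $a(X)$ and $\Delta\in\C^{2n+1}$ let
\[
\tilde a(X,\Delta)=\sum_{|\al|\le m}\dif^\al a(X)\Delta^\al/\al! .
\]
Denote by $\zeta_1,\dots,\zeta_m$ the roots of $\zeta^m+\sum_j\tilde a_j(X,\Delta)\zeta^{m-j}$.

\begin{lemma}\label{roots}
There is $c>0$ with the following property. Let $\ep'>0$, $X\in K_{L_0}$, and let $\rho\in\Sigma$ be nearest to $X$. If $d+|\Delta|$ is small enough, depending on $\ep'$, then
\begin{description}
\item{\rm(i)} $\im\zeta_k\ge-\Lambda_\rho(-\im\Delta)-\ep'|\Delta|$ for all $k$;
\item{\rm(ii)} $|\zeta_k-\zeta_l|\ge cd$ for $k\ne l$, provided that $|\Delta|\le cd$.
\end{description}
\end{lemma}
\pf Put $W=X-\rho$ and $\varrho=d+|\Delta|$, which we may assume positive. Let $\zeta_k^0$ be the roots of $p_\rho(\cdot\,;W+\Delta)$. The numbers $\zeta_k/\varrho$ and $\zeta^0_k/\varrho$ are the roots of the polynomials with coefficient vectors
\[
{\bf a}=\big(\varrho^{-j}\tilde a_j(X,\Delta)\big)_j,\qquad{\bf a}^0=\big(\varrho^{-j}a_{j,\rho}(W+\Delta)\big)_j .
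\]
The function $a_j-a_{j,\rho}(\cdot-\rho)$ is real, and its derivatives of order $k$ at $X$ are $O(\varrho^{j+1-k})$. Therefore ${\bf a}^0$ is bounded and
\begin{equation}\label{aa}
|{\bf a}-{\bf a}^0|\le C\varrho,\qquad|\im({\bf a}-{\bf a}^0)|\le C|\Delta|,\qquad|\im{\bf a}^0|\le C|\Delta|/\varrho .
\end{equation}
By \eqref{tube}, (i) will follow if $\im(\zeta_k-\zeta_k^0)=o(|\Delta|)$ uniformly as $\varrho\to0$, for a suitable numbering.

Suppose first that $|\Delta|\le cd$. Then ${\bf a}$ and ${\bf a}^0$ lie within $C(c+\varrho)$ of the real vector $(a_{j,\rho}(W/d))_j$. Since $W/d$ is a unit normal to $\Sigma$, this vector ranges over a compact set of polynomials with distinct real roots. On complex balls of a fixed small radius about such vectors, the roots are separated holomorphic functions $\lambda_k({\bf a})$, which are real for real ${\bf a}$. Taking $c$ small, we get (ii). Moreover $\im\lambda_k({\bf a})=q_k({\bf a})\cdot\im{\bf a}$ with $q_k$ bounded in $C^1$. So \eqref{aa} gives $|\im(\lambda_k({\bf a})-\lambda_k({\bf a}^0))|\le C|\Delta|$, that is, $|\im(\zeta_k-\zeta^0_k)|\le C\varrho|\Delta|$.

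If $|\Delta|>cd$, then $\varrho\le C|\Delta|$. Continuity of roots and \eqref{aa} give $\zeta_k-\zeta_k^0=o(\varrho)=o(|\Delta|)$.\qed

\section{Basic weight}\label{sec:weight}

The classes $\gamma^{(s)}$ increase with $s$, so we may assume $s_0\le s<m/(m-2)$. By \eqref{s0} we can take $\delta\in(1/(m+1),1/m)$ close to $1/m$, and then $\kappa,\nu,\nu_0$, such that
\[
1-2\delta<\kappa<\nu<\min\Big\{\frac1s,\,1-\delta\Big\},\qquad \max\Big\{\nu,\,\frac{1-2\delta}{1-\delta}\Big\}<\nu_0<\frac1{s_0}.
\]
Let $h>0$ be small and $\mu=h^\delta$. Writing $\ll$ when the ratio tends to $0$ with $h$, we have
\begin{equation}\label{scales}
\mu^{m+1}\ll h\ll\mu^m,\qquad \mu^2\log(1/h)\ll h^{1-\kappa}\ll\mu .
\end{equation}
Put $g(\xi')=\lr{\xi'}^\nu=(1+|\xi'|^2)^{\nu/2}$ and $\ep=(1-2^{-\kappa})/5$. Since $g(0)=1$ and $\nu>\kappa$, we can fix $R$ so that
\begin{equation}\label{R}
\begin{aligned}
g(\xi')&\ge2^{-\kappa}g(2\xi')+4\ep&&\text{for }|\xi'|\le1/R,\\
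g(\xi')&\ge2^{\kappa}g(\xi'/2)+4\ep&&\text{for }|\xi'|\ge R.
\end{aligned}
\end{equation}
Our weight is $e^{-\psi/h}$, where
\[
\psi(X)=\mu^2\chi(X)\arsinh\frac{\phi(X)}{\mu}+h^{1-\kappa}\big(Mt+g(\xi')\big).
\]
The function $\chi\in C_0^\infty(\R^{2n+1})$, $0\le\chi\le1$, and the constant $M\ge1$ are chosen in Lemma \ref{damp}. From now on $c$ and $C$ denote positive constants independent of $h$.

\begin{lemma}\label{psi}
For small $h$ we have
\begin{equation}\label{W}
|\nabla\psi|\le C\mu,\qquad|\nabla^2\psi|\le C,\qquad|\psi(x,\xi'+h\eta)-\psi(x,\xi')|\le Ch\lr\eta^{\nu_0}.
\end{equation}
\end{lemma}
\pf The first two bounds follow by differentiation, using \eqref{scales}. In the third, the term with $g$ contributes at most $h^{1+\nu-\kappa}|\eta|^\nu$. The first term of $\psi$ contributes at most
\[
Ch\min\{h^{2\delta-1}\log(1/h),\,h^\delta|\eta|\}\le Ch\big(h^{2\delta-1}\log(1/h)\big)^{1-\nu_0}\big(h^\delta|\eta|\big)^{\nu_0}.
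\]
This is $O(h|\eta|^{\nu_0})$ because $\nu_0(1-\delta)>1-2\delta$.\qed

\medskip
From now on the roots $\zeta_k$ are taken with the shift
\begin{equation}\label{shift}
\Delta=(0,\ \psi_{x'}+i\psi_{\xi'},\ \psi_{\xi'}-i\psi_{x'}).
\end{equation}
We also set
\[
r=d+\mu,\qquad\tau_1=\frac{\mu^2\chi}{(\phi^2+\mu^2)^{1/2}},\qquad\tau_2=Mh^{1-\kappa},\qquad\tau=\tau_1+\tau_2 .
\]

\begin{lemma}\label{damp}
One can choose $\chi$, $M$ and $L\le L_0$ so that on $K_L$, for small $h$,
\begin{description}
\item{\rm(i)} $\tau r\ge c\mu^2$;
\item{\rm(ii)} $\im\zeta_k+\psi_t\ge c\tau$ for all $k$;
\item{\rm(iii)} $|\zeta_k-\zeta_l|\ge cr$ for $k\neq l$, wherever $\tau\le cr$.
\end{description}
\end{lemma}
\pf Whatever $\chi$ and $M$ are, \eqref{scales} shows that for small $h$
\[
|\nabla\psi-\tau_1\nabla\phi-\tau_2\nabla t|\le2h^{1-\kappa},\qquad|\Delta|\le C_1\tau\le2C_1\mu ,
\]
where $C_1$ depends only on $\phi$. Let $d\le d_0$ and let $\rho\in\Sigma$ be nearest to $X$. By Lemma \ref{time}, and by Lemma \ref{roots} with $\ep'=c_1/(2C_1)$, we have for small $d_0$
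\[
\im\zeta_k+\psi_t\ge\ell_\rho(\nabla\psi)-c_1\tau/2\ge(2c_1-Cd_0)\tau_1+(M-C)h^{1-\kappa}-c_1\tau/2 .
\]
Here $C$ does not depend on $d_0$, $\chi$ or $M$. Fix $d_0$ with $Cd_0\le c_1$. Then (ii) holds in $\{d\le d_0\}$ as soon as $M\ge2C$.

Choose $\chi$ so that, on $K_{L_0}$, it equals $1$ for $d\le d_0/2$ and $0$ for $d\ge d_0$. By Lemma \ref{simple} and compactness, we can fix $L$ so that the roots of $p$ are simple on $K_L\cap\{d\ge d_0\}$. On this set $\tau=\tau_2$ and $|\Delta|\le3h^{1-\kappa}$. Hence the $\zeta_k$ are uniformly separated there, and $\im\zeta_k+\psi_t\ge(M-C')h^{1-\kappa}$ with $C'$ independent of $M$. Taking also $M\ge2C'$ proves (ii).

Where $d\le d_0/2$, (i) follows from $|\phi|\le Cd$. Elsewhere it follows from $\tau r\ge h^{1-\kappa}d_0/2$ and \eqref{scales}. If $\tau/r$ is small, then so is $\mu/r$ by (i). Hence $d\ge r/2$ and $|\Delta|/d$ is small. So (iii) follows from Lemma \ref{roots} (ii) when $d\le d_0$, and from the separation just noted when $d\ge d_0$.\qed

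\section{Expansion formula}\label{sec:fbi}

In this section $t$ is a parameter, and we write $x,\xi,D$ for $x',\xi',D'$. We use only that $\psi(x,\xi)$ is smooth, bounded below and satisfies \eqref{W}, with $h^{1/2}\le\mu\le1$ and $\nu_0<1/s_0$. For $u\in C_0^\infty(\R^n)$ the FBI transform is
\begin{equation}\label{T}
\begin{split}
Tu(x,\xi)&=2^{-n/2}(\pi h)^{-3n/4}\int e^{i(x-y)\cdot\xi/h-|x-y|^2/2h}u(y)\,dy\\
&=(\pi h)^{-n/4}\big(e^{-|\xi-hD|^2/2h}u\big)(x).
\end{split}
\end{equation}
It is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$. We put $T_\psi=e^{-\psi/h}T$ and denote $L^2$ norms by $\|\cdot\|$. Let
\[
z=x-i\xi,\qquad\hat x=x+\psi_x+i\psi_\xi,\qquad\hat\xi=\xi+\psi_\xi-i\psi_x ,
\]
so that $\hat x-i\hat\xi=z$, and $(\hat x-x,\hat\xi-\xi)$ is the shift \eqref{shift}. If $A_{x,\xi}$ is an operator in the variable $y$ depending on the point $(x,\xi)$, we write
\[
[A]u(x,\xi)=(T_\psi A_{x,\xi}u)(x,\xi),\qquad Z_lu=[y_l-\hat x_l]u .
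\]

\begin{lemma}\label{cauchy}
For all $\al,\be$ we have
\begin{align}
\|[(y-\hat x)^\al(hD-\hat\xi)^\be]u\|&\le Ch^{|\al+\be|/2}\|T_\psi u\|,\label{c1}\\
\|[(y-x)^\al(hD-\xi)^\be]u\|&\le C\mu^{|\al+\be|}\|T_\psi u\|.\label{c2}
\end{align}
Moreover $[hD_l-\hat\xi_l]u=-iZ_lu$, and for any two functions $u,u'$
\begin{equation}\label{ibp}
Z_lu\ \overline{T_\psi u'}=h\,\dif_{z_l}\big(T_\psi u\ \overline{T_\psi u'}\big),\qquad\dif_{z_l}=\tfrac12(\dif_{x_l}+i\dif_{\xi_l}).
\end{equation}
\end{lemma}
\pf We have $T_\psi u=e^{-\Phi/h}\,{\cal U}(z)$, where $\Phi=|\xi|^2/2+\psi$ and ${\cal U}$ is a constant multiple of the entire function $\int e^{-(z-y)^2/2h}u(y)dy$. Applying $hD_l$ or $y_l$ to $u$ amounts to applying $-ih\dif_{z_l}$ or $z_l+h\dif_{z_l}$ to ${\cal U}$. Also $2\dif_z\Phi=i\hat\xi$. Hence
\[
Z_lu=e^{-\Phi/h}(h\dif_{z_l}-2\dif_{z_l}\Phi)\,{\cal U}=i[hD_l-\hat\xi_l]u,
\]
and \eqref{ibp} follows because $\dif_{z_l}\overline{{\cal U}'}=0$.

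Now fix $z$ and consider the entire function
\[
f(w)=e^{-\Phi(z)/h-i\hat\xi\cdot w/\sqrt h}\ {\cal U}(z+\sqrt h\,w).
\]
Since $\nabla^2\Phi$ is bounded, Taylor's formula gives $|f(w)|\le C|T_\psi u(z+\sqrt h\,w)|$ for $|w|\le1$. Applying $y_l-\hat x_l$ or $hD_l-\hat\xi_l$ to $u$ amounts to applying $\sqrt h(w_l+\dif_{w_l})$ or $-i\sqrt h\,\dif_{w_l}$ to $f$. Cauchy's inequalities at $w=0$ therefore give
\begin{equation}\label{local}
\big|[(y-\hat x)^\al(hD-\hat\xi)^\be]u(z)\big|^2\le Ch^{|\al+\be|}\int_{|w|<1}|T_\psi u(z+\sqrt h\,w)|^2\,dw,
\end{equation}
where $dw$ is Lebesgue measure on $\C^n$. Integration in $z$ proves \eqref{c1}. Then \eqref{c2} follows by the binomial formula, since $\hat x-x$, $\hat\xi-\xi$ and $\sqrt h$ are $O(\mu)$.\qed

\begin{lemma}\label{taylor}
Let $a\in\gamma_0^{(s_0)}(\R^n)$ and $k\ge1$. Let $a_x(y)$ be the Taylor polynomial of $a$ at $x$ of degree $k-1$. Then
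\[
\|[(a(y)-a_x(y))(hD-\xi)^\be]u\|\le C\mu^{k+|\be|}\|T_\psi u\|.
\]
\end{lemma}
\pf By Taylor's formula and Fourier inversion, $a(y)-a_x(y)$ is a linear combination, over $|\al|=k$, of
\[
\int_0^1\!\!\int(1-\vartheta)^{k-1}\eta^\al\hat a(\eta)e^{ix\cdot\eta}\ e^{i\vartheta(y-x)\cdot\eta}(y-x)^\al\,d\eta\,d\vartheta .
\]
In \eqref{T}, the factor $e^{i\vartheta(y-x)\cdot\eta}$ replaces $\xi$ by $\xi-\vartheta h\eta$. After a translation in $\xi$, the last bound in \eqref{W} and \eqref{c2} give
\begin{align*}
\|[e^{i\vartheta(y-x)\cdot\eta}(y-x)^\al(hD-\xi)^\be]u\|&\le e^{C\lr\eta^{\nu_0}}\|[(y-x)^\al(hD-\xi-\vartheta h\eta)^\be]u\|\\
&\le Ce^{C\lr\eta^{\nu_0}}\lr\eta^{|\be|}\mu^{k+|\be|}\|T_\psi u\|.
\end{align*}
This can be integrated against $|\eta^\al\hat a(\eta)|$, since $|\hat a(\eta)|\le Ce^{-c|\eta|^{1/s_0}}$ and $\nu_0<1/s_0$.\qed

\begin{pro}\label{expand}
Let $a(x,\xi)$ be a polynomial in $\xi$ of degree at most $m$, with coefficients in $\gamma_0^{(s_0)}(\R^n)$. Put $b_l=(\dif_{\Delta_{x_l}}-i\dif_{\Delta_{\xi_l}})\tilde a$, and evaluate $\tilde a$ and $b_l$ at the shift \eqref{shift}. Then
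\[
T_\psi\,a(x,hD)u=\tilde a\,T_\psi u+\sum_{l=1}^nb_lZ_lu+E,\qquad\|E\|_{L^2(|\xi|\le2R)}\le C(h+\mu^{m+1})\|T_\psi u\|.
\]
\end{pro}
\pf Write $a(y,hD)=\sum_\be\dif_\xi^\be a(y,\xi)(hD-\xi)^\be/\be!$ and apply Lemma \ref{taylor} with $k=m+1-|\be|$. Up to an error $C\mu^{m+1}\|T_\psi u\|$ on $|\xi|\le2R$, the left side becomes
\[
\sum_{|\al+\be|\le m}\frac{\dif_x^\al\dif_\xi^\be a(x,\xi)}{\al!\be!}\,[(y-x)^\al(hD-\xi)^\be]u .
\]
Expand this polynomial in powers of $y-\hat x$ and $hD-\hat\xi$, keeping the former on the left. The terms of degree $0$ and $1$ are the ones displayed in the statement. The others have norm at most $Ch\|T_\psi u\|$ by \eqref{c1}.\qed

\medskip
The constants above are uniform when the coefficients have uniform Gevrey bounds and supports. In particular they are uniform in $t$.

\section{Energy estimates}\label{sec:energy}

We cut off the coefficients of $P-D_0^m$ away from the region under study, so that they lie in $\gamma_0^{(s_0)}(\R^{n+1})$. Our goal is the following inequality.

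\begin{theorem}\label{energy}
Let $P$ be normalized by \eqref{normal}. There are a neighborhood $\Omega$ of the origin and $C>0$ such that, for all $u\in C_0^\infty(\Omega)$ and $t_1\in\R$,
\[
\|e^{-C\lr{D'}^\nu}u\|_{L^2(t<t_1)}\le C\|e^{-|D'|^\kappa/2}Pu\|_{L^2(t<t_1)}.
\]
\end{theorem}

\subsection{Symmetrizer}

Let ${\cal A}(X)$ be the companion matrix with ones on the superdiagonal and last row $(-\tilde a_m,\dots,-\tilde a_2,0)$. Its eigenvalues are the $\zeta_k$. Let $b_{j,l}$ be the coefficients that Proposition \ref{expand} attaches to $a_j$. On $K_L$ we have $|\dif^\al a_j|\le Cr^{j-|\al|}$, $|\Delta|\le Cr$ and $|\nabla\Delta|\le C$. Hence
\begin{equation}\label{sizes}
|\tilde a_j|\le Cr^j,\qquad|\nabla\tilde a_j|+|b_{j,l}|\le Cr^{j-1},\qquad|\nabla b_{j,l}|\le Cr^{j-2}.
\end{equation}
Put $J={\rm diag}(1,r^{-1},\dots,r^{1-m})$. The function $r$ is bounded and Lipschitz with $|\nabla r|\le1$. For a matrix $B$ we write $\im B=(B-B^*)/2i$.

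\begin{lemma}\label{sym}
There is a Lipschitz Hermitian matrix $S_0(X)$ on $K_L$, with $c\le S_0\le C$ and $|\nabla S_0|\le C/r$, such that $S=r^{m-1}JS_0J$ satisfies
\[
\im\big(S({\cal A}+i\psi_t)\big)\ge c\mu^mJ^2 .
\]
\end{lemma}
\pf By \eqref{W} and \eqref{sizes}, the matrix $N=r^{-1}J({\cal A}+i\psi_t)J^{-1}$ is bounded and $|\nabla N|\le C/r$. Let $\iota(N)$ be the least imaginary part of its eigenvalues. Lemma \ref{damp} (ii) gives $\iota(N)\ge c\tau/r$. Let ${\cal N}$ be the closure of the set of all these matrices, for $X\in K_L$ and $h$ small. It is compact and $\iota\ge0$ on it. By Lemma \ref{damp} (iii), each $N_0\in{\cal N}$ has simple eigenvalues or satisfies $\iota(N_0)>0$.

Near each $N_0$ there is a smooth positive definite $H(N)$ such that, on ${\cal N}$,
\begin{equation}\label{H}
\im(H(N)N)\ge\tfrac12\iota(N)H(N).
\end{equation}
In the first case take $H=\sum\Pi_k^*\Pi_k$, where $\Pi_k$ are the spectral projections of $N$. In the second case choose a basis in which $N_0$ is triangular with very small off-diagonal entries. Then take for $H$ the constant matrix of the scalar product that makes this basis orthonormal.

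Since \eqref{H} is linear in $H$, a partition of unity gives one smooth $H$ near all of ${\cal N}$. Put $S_0=H(N)$. Then
\[
\im\big(S({\cal A}+i\psi_t)\big)=r^mJ\,\im(S_0N)\,J\ge c\tau r^{m-1}J^2,
\]
and $\tau r^{m-1}\ge c\mu^2r^{m-2}\ge c\mu^m$ by Lemma \ref{damp} (i).\qed

\subsection{Microlocal energy estimates}

Let $u\in C_0^\infty$ be supported in $\{|t|<L,\ |x'|<L/4\}$, and put
\[
U=(u,hD_0u,\dots,(hD_0)^{m-1}u),\qquad V=T_\psi U .
\]
Norms are taken in $(x',\xi')$ at a fixed time. We denote by $\|\cdot\|_{\rm out}$ the $L^2$ norm over the set where $|\xi'|\notin[1/R,R]$.

\begin{pro}\label{micro}
For small $h$ and all $t_1$,
\[
\int_{-\infty}^{t_1}\|V\|^2dt\le Ch^{-2}\int_{-\infty}^{t_1}\big(\|T_\psi Pu\|^2+\|V\|_{\rm out}^2\big)\,dt .
\]
\end{pro}
\pf We have $hD_0V=T_\psi(hD_0U)+i\psi_tV$. The last component of $hD_0U$ is
\[
h^mPu-\sum_{j=2}^ma_j(x,hD')(hD_0)^{m-j}u-h^mQu .
\]
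Here $h^mQu$ is $h$ times a sum of differential operators in $hD'$, with uniformly Gevrey coefficients, applied to the components of $U$. Proposition \ref{expand}, \eqref{c1} and \eqref{scales} therefore give, on $K_L$,
\begin{equation}\label{system}
hD_0V=({\cal A}+i\psi_t)V+\sum_l{\cal B}_lZ_lU+E,\qquad\|E\|\le Ch\|V\|+\|T_\psi Pu\|.
\end{equation}
Only the last component of $E$ is nonzero. Only the last row of ${\cal B}_l$ is nonzero, and it equals $(-b_{m,l},\dots,-b_{2,l},0)$.

Take $\omega(x',\xi')\in C_0^\infty$ with $0\le\omega\le1$, equal to $1$ for $|x'|\le L/2$, $1/R\le|\xi'|\le R$, and supported in $|x'|<L$, $(2R)^{-1}<|\xi'|<2R$. Define the energy
\[
{\cal E}(t)=\int\omega^2(SV,V)\,dx'd\xi'\ge0 .
\]
It is Lipschitz in $t$, and almost everywhere
\[
h{\cal E}'=\int\omega^2\big\{h(S_tV,V)-2\im(S\,hD_0V,V)\big\}\,dx'd\xi' .
\]
We insert \eqref{system} and estimate the terms in turn.

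By Lemma \ref{sym}, the term ${\cal A}+i\psi_t$ contributes at most $-c\mu^m\|\omega JV\|^2$. Next, $|(S_tV,V)|\le Cr^{m-2}|JV|^2\le C|JV|^2$. If $Y$ is a vector with only its last component nonzero, then $|JY|=r^{1-m}|Y|$, and so
\begin{equation}\label{last}
|(SY,V)|\le C|Y||JV| .
\end{equation}
Thus $E$ contributes at most $C\|E\|\,\|\omega JV\|$. Finally, \eqref{ibp} and an integration by parts give
\[
\int\omega^2(S{\cal B}_lZ_lU,V)\,dx'd\xi'=-h\int\big(\dif_{z_l}(\omega^2S{\cal B}_l)V,V\big)\,dx'd\xi' .
\]
By \eqref{sizes}, $|J{\cal B}_lV|+r|J(\nabla{\cal B}_l)V|\le C|JV|$. So when the derivative falls on $S{\cal B}_l$, the integrand is at most $C\omega^2r^{m-2}|JV|^2$. When it falls on $\omega^2$, the integrand is at most $C\omega|V||JV|$ by \eqref{last}. Altogether
\begin{equation}\label{ode}
h{\cal E}'+c\mu^m\|\omega JV\|^2\le C\|\omega JV\|\big(h\|\omega JV\|+h\|V\|+\|T_\psi Pu\|\big).
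\end{equation}

It remains to bound $\|V\|$. Take $a\in\gamma_0^{(s_0)}(\R^n)$ equal to $1$ for $|x'|\le L/4$ and to $0$ for $|x'|\ge L/2$. Then $aU=U$, and Lemma \ref{taylor} with $k=1$ gives $\|V\|_{L^2(|x'|\ge L/2)}\le C\mu\|V\|$. Since $|V|\le C|JV|$, we obtain for small $h$
\begin{equation}\label{V}
\|V\|\le C\|\omega JV\|+2\|V\|_{\rm out}.
\end{equation}
Because $h\ll\mu^m$, \eqref{ode} and \eqref{V} yield
\[
h{\cal E}'+c\mu^m\|\omega JV\|^2\le C\mu^{-m}\big(\|T_\psi Pu\|^2+\|V\|_{\rm out}^2\big).
\]
Integrate in $t$, and use ${\cal E}(t_1)\ge0$, \eqref{V} and $\mu^{-m}\le h^{-1}$.\qed

\subsection{Proof of Theorem \ref{energy}}

Let $f(\xi')$ be a fixed Lipschitz function, bounded below. Then, uniformly in $w\in L^2(\R^n)$,
\begin{equation}\label{compare}
\|e^{-h^{-\kappa}f}\,Tw\|=e^{o(h^{-\kappa})}\|e^{-h^{-\kappa}f(hD')}w\|.
\end{equation}
Indeed, by \eqref{T} and Plancherel's formula, it suffices to compare $e^{-2h^{-\kappa}f}$ with its convolution with $(\pi h)^{-n/2}e^{-|\xi'|^2/h}$. The inequality $Ch^{-\kappa}|\xi'|\le|\xi'|^2/2h+C^2h^{1-2\kappa}/2$ shows that the logarithm of their ratio is $O(1+h^{1-2\kappa})=o(h^{-\kappa})$.

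Let $\Omega=\{|t|<t_0,\ |x'|<L/4\}$ with $t_0\le\min\{L,\ep/2M\}$. We may assume $|t_1|\le t_0$. Put
\[
{\bf u}=(u,D_0u,\dots,D_0^{m-1}u),\qquad n_h(w)=\|e^{-h^{-\kappa}g(hD')}w\|_{L^2(t<t_1)},
\]
and let $F=\|e^{-|D'|^\kappa/2}Pu\|_{L^2(t<t_1)}$. We have $h^{-\kappa}g(h\eta)\ge\max\{h^{-\kappa},|\eta|^\kappa\}$ and $3\ep<1/2$. Therefore $e^{3\ep h^{-\kappa}}n_h(Pu)\le F$ for every $h>0$.

For $|t|\le t_0$ and small $h$, \eqref{scales} gives $|\psi/h-h^{-\kappa}g|\le\ep h^{-\kappa}$. So we may replace $\psi/h$ by $h^{-\kappa}g$ on both sides of Proposition \ref{micro}, losing a factor $e^{2\ep h^{-\kappa}}$ in the norms. Replacing $U$ by ${\bf u}$ costs a power of $h$. In the term $\|\cdot\|_{\rm out}$ we use \eqref{R}. Then we apply \eqref{compare} to the three functions $g$, $2^{-\kappa}g(2\,\cdot)$ and $2^\kappa g(\cdot/2)$. The result is that, for $h\le h_0$,
\[
\begin{split}
n_h({\bf u})&\le e^{3\ep h^{-\kappa}}\Big\{n_h(Pu)+e^{-4\ep h^{-\kappa}}\big(n_{2h}({\bf u})+n_{h/2}({\bf u})\big)\Big\}\\
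&\le F+\tfrac14\big(n_{2h}({\bf u})+n_{h/2}({\bf u})\big),
\end{split}
\]
where $h_0\le1$ does not depend on $t_0$. The supremum of $n_h({\bf u})$ over $h=2^{-k}h_0$, $k\ge0$, is finite, since it is at most $\|{\bf u}\|_{L^2}$. Taking this supremum and absorbing, we get
\begin{equation}\label{sum}
n_{h_0}({\bf u})\le2F+\tfrac12n_{2h_0}({\bf u}).
\end{equation}

We now fix $h_0$ and remove the last term. Multiplication by a coefficient of $P$ is bounded for the norm $n_{2h_0}$. This follows from Young's inequality on the Fourier side, since $g$ is H\"older continuous of order $\nu<1/s_0$. Also $n_{2h_0}(\lr{D'}^mw)\le Cn_{h_0}(w)$, since $\nu>\kappa$. Expressing $D_0^mu$ through $Pu$ and ${\bf u}$, and using Poincar\'e's inequality in $t$, we find
\[
n_{2h_0}({\bf u})\le2t_0\,n_{2h_0}(D_0{\bf u})\le Ct_0\big(n_{h_0}({\bf u})+F\big),
\]
with $C$ independent of $t_0$. If $Ct_0\le1$, then \eqref{sum} gives $n_{h_0}({\bf u})\le5F$. This proves the theorem, because $g(h_0\eta)\le\lr\eta^\nu$.\qed

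\subsection{Proof of well-posedness}

{\it Existence.} Subtract $\sum_{j<m}(it)^ju_j(x')/j!$ from the unknown. It then suffices to solve $Pu=f$ near $0$, with zero Cauchy data, for $f\in\gamma_0^{(s)}$. We may assume \eqref{normal}. Since $\nu<1/s$, we have $e^{C\lr{D'}^\nu}f\in L^2$ for every $C$. Theorem \ref{energy}, applied to $P^*$ with time reversed, gives
\[
\Big|\int_{t>0}f\,\bar w\,dx\Big|\le C\|e^{-|D'|^\kappa/2}P^*w\|_{L^2(t>0)},\qquad w\in C_0^\infty(\Omega).
\]
By the Hahn--Banach theorem there is $u_+\in e^{-|D'|^\kappa/2}L^2$, vanishing for $t<0$, with $Pu_+=1_{t>0}f$ in $\Omega$. In the same way we obtain $u_-$, vanishing for $t>0$, with $Pu_-=1_{t<0}f$, after shrinking $\Omega$.

Let ${\cal H}^k$ be the space of distributions in $\Omega$ that are locally $H^k$ in $t$ with values in $C^\infty$ functions of $x'$. If $v\in{\cal H}^k$ and $Pv\in{\cal H}^{k+1-m}$, then $D_0^mv\in{\cal H}^{k+1-m}$, so $v\in{\cal H}^{k+1}$. Starting from $k=0$ we get $u_\pm\in{\cal H}^m$. Hence $D_0^ju_\pm$ is continuous for $j<m$, and so vanishes at $t=0$. The sum $u=u_++u_-$ satisfies $Pu=f$. It therefore lies in every ${\cal H}^k$, and is the required smooth solution.

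\medskip
\noindent{\it Uniqueness.} Let $u$ be a smooth solution of $Pu=0$ with zero Cauchy data in the lens $\{|x_0|+|x'|^2<\ep_1\}$. By the equation, $u$ is flat on $x_0=0$. So $u_+=1_{x_0>0}u$ extends by zero to a smooth solution in $\{y_0<\ep_1\}$, where $y_0=x_0+|x'|^2$. Its support lies in $\{|x'|^2\le y_0\}$.

Take $y_0$ as the time variable and normalize again, as Section 3 allows. Given $t_1<\ep_1$, cut off $u_+$ by a function of $y_0$ that equals $1$ for $y_0\le t_1$ and $0$ near $[\ep_1,\infty)$. If $\ep_1$ is small, independently of $u$, the result belongs to $C_0^\infty(\Omega)$. Theorem \ref{energy} then gives $u_+=0$ for $y_0<t_1$. The half $x_0<0$ is treated by reversing time. Thus every small lens is a domain of uniqueness, and the first assertion of Theorem \ref{main} is proved.\qed

\section{Upper bound for the index}\label{sec:upper}

For $m=2$ there is nothing left to prove. For $m\ge3$ the next proposition completes the proof of Theorem \ref{main}. We keep \eqref{normal}. After a linear change of $x'$ we may assume that $(0,0,e_n)\in\Sigma$, where $e_n=(0,\dots,0,1)$.

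\begin{pro}
Let $m\ge3$ and $s>m/(m-2)$. If $B$ is large, the Cauchy problem for $P=p-(-iB)^mD_n^{m-1}$ is not $\gamma^{(s)}$ well-posed at the origin.
\end{pro}
\pf Define $f\in\gamma^{(s)}(\R^n)$ by $\hat f(\eta)=e^{-|\eta|^{1/s}}$. Suppose that $u$ is a smooth local solution with Cauchy data $(0,\dots,0,f)$. Multiply $u$ by a cutoff in $x'$ equal to $1$ near $0$, so that $Pu=0$ near the origin.

This time let $\mu=h^{1/m}$, and let ${\cal O}$ be the ball of radius $\mu$ about $(x',\xi')=(0,e_n)$. Take $\psi=\mu^2\Psi((x',\xi'-e_n)/\mu)$, where $\Psi\ge0$ is smooth, $\Psi(0)=0$, and $\Psi=1$ outside the unit ball. As in Lemma \ref{psi}, \eqref{W} holds with $\nu_0=(m-2)/(m-1)<1/s_0$. Put $V_k=T_\psi(h\dif_t/B\mu)^ku$ for $0\le k<m$, and let $0\le t\le\mu$. Then $\|V\|\le C$, and the norm of $V$ outside ${\cal O}$ is $O(e^{-\mu^2/h})$.

On ${\cal O}$ we have $\dif^\al a_j=O(\mu^{j-|\al|})$. By Proposition \ref{expand} and \eqref{c1}, the norm of $T_\psi a_j(x,hD')w$ on ${\cal O}$ is at most $C\mu^j\|T_\psi w\|$. By \eqref{c2}, that of $T_\psi((hD_n)^{m-1}-1)w$ is at most $C\mu\|T_\psi w\|$. Also $T_\psi Pu=O(e^{-c/h})$ on ${\cal O}$. Hence
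\[
h\dif_tV=B\mu({\cal C}V+E),\qquad\|E\|_{L^2({\cal O})}\le C_2(B^{-1}+\mu)\|V\|+Ce^{-c/h},
\]
where ${\cal C}(V_0,\dots,V_{m-1})=(V_1,\dots,V_{m-1},V_0)$, and $C_2$ does not depend on $B\ge1$ or on $u$.

Let $\Pi$ be the orthogonal projection onto $(1,\dots,1)$, and put $S=\Pi-1/(2m)$. Fix $\vartheta$ with $\max\{0,\cos(2\pi/m)\}<\vartheta<1$. In an orthonormal eigenbasis of ${\cal C}$ one sees that the Hermitian part of $S({\cal C}-\vartheta)$ is positive definite. So for large $B$ and small $h$, the function ${\cal E}=\int_{\cal O}(SV,V)\,dx'd\xi'$ satisfies
\[
h{\cal E}'\ge2B\mu\big(\vartheta{\cal E}-Ce^{-2\mu^2/h}\big).
\]
Integrating over $[0,\mu]$ and using ${\cal E}(\mu)\le C$, we get ${\cal E}(0)\le Ce^{-c\mu^2/h}$.

At $t=0$ only $V_{m-1}$ is nonzero, so ${\cal E}(0)=\|V_{m-1}\|^2_{L^2({\cal O})}/(2m)$. Now apply \eqref{local} with $\al=\be=0$. The cutoff changes $Tf(0,e_n)$ only by $O(e^{-c/h})$, and we obtain
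\[
|Tf(0,e_n)|\le C\exp(-ch^{-(m-2)/m}).
\]
On the other hand, \eqref{T} and $\hat f>0$ give $Tf(0,e_n)\ge c\exp(-Ch^{-1/s})$. These bounds are incompatible as $h\to0$, because $1/s<(m-2)/m$.\qed

\end{document}
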